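\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathsf M}
\newcommand{\Co}{\mathsf C}
\newcommand{\dist}{\mathsf d}
\newcommand{\g}{\mathsf g}
\newcommand{\K}{\mathsf K}
\newcommand{\HK}{\mathsf{H\!K}}
\newcommand{\W}{\mathsf W}
\newcommand{\Mea}{\mathcal M_0}
\newcommand{\Wass}{\mathscr P}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\C}{\mathcal C}
\newcommand{\Test}{\mathcal D}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}

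\begin{document}

\title[Hellinger-Kantorovich curvature by duality]{Sectional Curvature of the\\ Hellinger-Kantorovich Geometry:\\ a Short Proof by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sturm's formula for the sectional curvature of the space of finite measures on a Riemannian manifold with the Hellinger-Kantorovich metric. Optimal maps and their regularity are replaced by one change of unknown in the dual Hamilton-Jacobi inequality. The proof identifies both the lifted and the twisted part at every finite measure on every connected manifold. It applies to the Kantorovich-Wasserstein metric as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of main results}

Let $\Mea(\M)$ be the space of finite Borel measures on a Riemannian manifold $(\M,\g)$, and let $\HK$ be the Hellinger-Kantorovich metric of \cite{LMS,KMV,CPSV}. Sturm \cite{Sturm} defined the sectional curvature of this space through the distance between two geodesics with a common origin, and he computed it. The purpose of this note is to simplify the proof of his formula.

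Throughout, $\M$ is smooth, connected and without boundary. It need not be complete, and its curvature need not be bounded. We fix an arbitrary $\mu\in\Mea(\M)$ and $\varphi,\psi\in\C^\infty_c(\M)$ with
$$\Lambda:=|\varphi|^2_{H^1(\mu)}\,|\psi|^2_{H^1(\mu)}-\langle\varphi,\psi\rangle^2_{H^1(\mu)}>0,
\qquad |u|^2_{H^1(\mu)}:=\int_\M\big(|\nabla u|^2+4u^2\big)\,d\mu .$$
All limits $s,t\to0$ are taken over $s,t>0$ with $s/t+t/s$ bounded.

\medskip
\paragraph{\bf a} We prove that the limit
$$\Sec_\mu(\varphi,\psi):=\lim_{s,t\to0}\frac{3}{\Lambda s^2t^2}\Big[|s\varphi-t\psi|^2_{H^1(\mu)}-\HK^2\big(\exp_\mu(s\varphi),\exp_\mu(t\psi)\big)\Big]$$
exists and is the sum of a lifted part and a twisted part (Theorem \ref{main}).

\medskip
\paragraph{\bf b} The lifted part is
\begin{equation}\label{lifted}
\Sec^\uparrow_\mu(\varphi,\psi)=\frac1\Lambda\int_\M\Big(\Sec^\M(\nabla\varphi,\nabla\psi)-1\Big)\Big[|\nabla\varphi|^2|\nabla\psi|^2-\langle\nabla\varphi,\nabla\psi\rangle^2\Big]d\mu .
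\end{equation}
The integrand is read as $0$ where the two gradients are linearly dependent. In dimension one this is the case everywhere.

\medskip
\paragraph{\bf c} The twisted part is the nonnegative number
\begin{equation}\label{twisted}
\Sec^\nabla_\mu(\varphi,\psi)=\frac3\Lambda\,\inf_\eta\int_\M\Big[|F-\nabla\eta|^2+4\eta^2\Big]d\mu,
\qquad F:=\frac12\big(\nabla^2\varphi\,\nabla\psi-\nabla^2\psi\,\nabla\varphi\big).
\end{equation}
Here $\eta$ ranges over the bounded smooth functions with bounded gradient. For complete $\M$ it may equally range over $\C^\infty_c(\M)$, or over the completion $H^1(\mu)$ of that space.

\medskip
\paragraph{\bf d} For smooth densities on $\R^n$, the infimum is evaluated in terms of the weighted Laplacian (Theorem \ref{euclid}). One of the expressions given for it in \cite{Sturm} holds only if $F$ is a limit of gradients. We supply the missing term and show by an example that it is needed for every $n\ge2$.

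\medskip
\paragraph{\bf e} Apart from this correction, the above is the content of \cite[Thms.~5.2, 5.4, 5.8 and Prop.~5.7]{Sturm}. The existence of the twisted limit and its value \eqref{twisted} are obtained there for $\M=\R^n$, for $\mu$ with a density $\rho\in\C^\infty_c(\R^n)$, and for $\varphi,\psi$ supported in $\{\rho>0\}$. These restrictions are removed here.

The shape of the result had been predicted by Gallou\"et and Vialard \cite{GV}, who applied O'Neill's formula formally. For the Kantorovich-Wasserstein metric $\W_2$, the corresponding formulas go back to Otto \cite{Otto} and Lott \cite{Lott}; Gigli \cite{Gigli} constructed the curvature tensor without smoothness assumptions on the measure. A direct metric verification on the circle was given in \cite{GRS}. In Section \ref{sec-wass} our argument yields the metric version of the Otto-Lott formula at every measure.

\medskip
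\paragraph{\bf f} The proof in \cite{Sturm} follows the optimal map between the two geodesics. It combines a pinning lemma, the Brenier-McCann theorem on the cone, smooth dependence of the optimal potential on time by elliptic regularity, and a series of almost-orthogonality relations. None of these is used below. From transport theory we take only the dual formula for $\HK$ of \cite{LMS}, which is the counterpart of Kantorovich duality.

We join the two images of each point by a geodesic of the cone over $\M$. The momentum of this interpolation, pulled back to the starting point, is a gradient plus $stF$ plus a term of third order. Subtracting the potential of that gradient from the dual variable turns the Hamilton-Jacobi inequality, to leading order, into
$$2\,\partial_\tau v+st\,\big(|F-\nabla v|^2+4v^2\big)\le0 .$$
Averaging a subsolution over $\tau$ gives one half of \eqref{twisted}. A subsolution which is affine in $\tau$ gives the other half.

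The individual tools are known. Estimating transport distances by Hamilton-Jacobi subsolutions goes back to \cite{OV,BGL}, and differentiating them along a prescribed interpolation is familiar from \cite{Kuwada}. The conservation of pulled-back momentum modulo gradients is Weber's transformation from fluid mechanics, see \cite{Constantin}. The smoothing in Lemma \ref{smoothing} is the usual one for subsolutions with a convex Hamiltonian, cf.~\cite{FM}.

\section{The Hellinger-Kantorovich geometry}

\subsection{The cone and the exponential map}
Equip $\Co^*:=\M\times(0,\infty)$ with the metric tensor $r^2\g+dr^2$. Its Riemannian distance is the cone distance $\dist_\Co$, and adding the vertex $r=0$ gives the metric cone $\Co$, see \cite[Sect.~3.6]{BBI}. A function $u$ on $\M$ is lifted to $\hat u(x,r):=r^2u(x)$, and a vector field $X$ is lifted to $\hat X:=(X,0)$. Then
\begin{equation}\label{lift}
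\nabla\hat u=\nabla u+2u\,r\partial_r,\qquad |\hat X-\nabla\hat u|^2=r^2\big(|X-\nabla u|^2+4u^2\big).
\end{equation}
By definition, $\HK^2(\mu_0,\mu_1)$ is the infimum of $\int\dist_\Co^2(z_0,z_1)\,dq$ over all finite measures $q$ on $\Co\times\Co$ such that
\begin{equation}\label{marginals}
\int\hat u(z_i)\,dq(z_0,z_1)=\int u\,d\mu_i\qquad\text{for $i=0,1$ and all bounded Borel $u$.}
\end{equation}
For small $s$, the measure $\exp_\mu(s\varphi)$ is defined by
\begin{equation}\label{exp}
\int u\,d\exp_\mu(s\varphi)=\int_\M\hat u\Big(\exp^\Co_{(x,1)}\big(s\nabla\hat\varphi\big)\Big)\,d\mu(x).
\end{equation}
The dilations $(x,r)\mapsto(x,cr)$ are homotheties which preserve the field $\nabla\hat\varphi$. Hence the radius at which $\mu$ is placed is immaterial, and \eqref{exp} is the exponential map of \cite{Sturm}.

On any Riemannian manifold, write $\K(v,w):=\Sec(v,w)\big[|v|^2|w|^2-\langle v,w\rangle^2\big]$ for the biquadratic form of the curvature tensor. The formula for warped products \cite[Ch.~7, Prop.~42]{ONeill} gives, at the point $(x,1)$,
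\begin{equation}\label{cone-curv}
\K^\Co(v+a\partial_r,\,w+b\partial_r)=\K^\M(v,w)-\big[|v|^2|w|^2-\langle v,w\rangle^2\big].
\end{equation}

\subsection{Hamilton-Jacobi duality}
For a function $\xi=\xi_\tau(x)$ on $[0,1]\times\M$ and $\mu_0,\mu_1\in\Mea(\M)$, put
$$\Ham\xi:=2\partial_\tau\xi+|\nabla\xi|^2+4\xi^2,\qquad J(\xi):=2\int\xi_1\,d\mu_1-2\int\xi_0\,d\mu_0 .$$
By \eqref{lift}, $r^2\,\Ham\xi=2\partial_\tau\hat\xi+|\nabla\hat\xi|^2$. The abbreviation `a.e.' always refers to the Riemannian volume, or to its product with $d\tau$, and never to $\mu$.

\begin{lemma}\label{duality}
\begin{enumerate}[\rm(i)]
\item $J(\xi)\le\HK^2(\mu_0,\mu_1)$ for every bounded smooth $\xi$ with $\Ham\xi\le0$.
\item $\HK^2(\mu_0,\mu_1)\le\sup J(\xi)$, the supremum being over all bounded Lipschitz $\xi$ with $\Ham\xi\le0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a smooth curve $\gamma$ in $\Co^*$,
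$$2\frac{d}{d\tau}\hat\xi_\tau(\gamma_\tau)\le2\partial_\tau\hat\xi+|\nabla\hat\xi|^2+|\dot\gamma|^2\le|\dot\gamma|^2 .$$
Hence $2\hat\xi_1(z_1)-2\hat\xi_0(z_0)\le\dist^2_\Co(z_0,z_1)$ on $\Co^*\times\Co^*$, and by continuity on $\Co\times\Co$. Now integrate against any $q$ as in \eqref{marginals}.

(ii) By \cite[Thm.~8.12]{LMS}, on a complete separable length space $X$ one has $\HK^2(\mu_0,\mu_1)=\sup J(\xi)$, where $\xi\in\C^1([0,1];\Lip_b(X))$ satisfies $\Ham\xi\le0$ in $(0,1)\times X$ with $|\nabla\xi_\tau|$ read as the metric slope. Take for $X$ the completion of $\M$. This does not change the set of plans $q$ in \eqref{marginals}, and therefore does not change $\HK(\mu_0,\mu_1)$. Restrict $\xi$ to $[0,1]\times\M$ and apply Rademacher's theorem.
\end{proof}

\subsection{The distance from the gradients}
Let $\Test$ be the space of bounded smooth functions on $\M$ with bounded gradient. With $F$ as in \eqref{twisted}, put
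$$N(\eta):=|F-\nabla\eta|^2+4\eta^2,\qquad D:=\inf_{\eta\in\Test}\int N(\eta)\,d\mu .$$
If $\M$ is complete, there are cutoff functions $\chi_k\in\C^\infty_c(\M;[0,1])$ with $\chi_k\to1$ pointwise and $\nabla\chi_k\to0$ uniformly. Replacing $\eta$ by $\chi_k\eta$ then shows that $D$ is also the infimum over $\C^\infty_c(\M)$.

The next lemma is all that is needed to accommodate singular measures.

\begin{lemma}\label{smoothing}
\begin{enumerate}[\rm(i)]
\item If $v\in\Lip_b(\M)$ and $G\in\C_b(\M)$ satisfy $N(v)\le G$ a.e., then $D\le\int G\,d\mu$.
\item For each $\eps>0$ there are $\eta,G\in\Test$ with $N(\eta)\le G$ and $\int G\,d\mu\le D+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\eps>0$ and a locally finite smooth partition of unity $(\chi_i)_{i\ge1}$, each $\chi_i$ having compact support in a chart. Let $v_i$ be a mollification of $v$ in the $i$-th chart. The expression $N(v)^{1/2}$ is convex in $(dv,v)$, its coefficients are continuous, and so is $G$. By Jensen's inequality, a small enough mollification radius therefore gives
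$$N(v_i)^{1/2}\le G^{1/2}+\eps,\qquad|v_i-v|\,|\nabla\chi_i|\le2^{-i}\eps\qquad\text{on }\supp\chi_i .$$
The function $\eta:=\sum\chi_iv_i$ is smooth and bounded, with $\nabla\eta=\sum\chi_i\nabla v_i+\sum(v_i-v)\nabla\chi_i$. Thus $N(\eta)^{1/2}\le G^{1/2}+2\eps$ everywhere, and in particular $\eta\in\Test$. Square, integrate against $\mu$, and let $\eps\to0$.

(ii) Choose $\eta\in\Test$ with $\int N(\eta)\,d\mu<D+\eps$. Put $G:=\chi N(\eta)+(1-\chi)\sup N(\eta)$, where $\chi\in\C^\infty_c(\M;[0,1])$ equals $1$ on a sufficiently large compact set.
\end{proof}

\section{Sectional curvature of $\Mea(\M)$}\label{sec-main}

\subsection{Decomposition and main theorem}
Put $\delta:=s+t$, and assume throughout that $\delta$ is small and $s/t+t/s$ is bounded. Unless stated otherwise, the constants in $O(\cdot)$ depend only on $\M$, $\varphi$, $\psi$ and that bound. Let
$$\Phi:=s\hat\varphi,\qquad\Psi:=t\hat\psi,\qquad\mu_0:=\exp_\mu(s\varphi),\qquad\mu_1:=\exp_\mu(t\psi).$$
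For $z\in\Co^*$, let $(E_\tau z)_{\tau\in[0,1]}$ be the minimizing geodesic from $\exp^\Co_z(\nabla\Phi)$ to $\exp^\Co_z(\nabla\Psi)$. Denote its velocity by $\dot E_\tau$, and its length for $z=(x,1)$ by $L(x)$. The maps $E_\tau$ commute with dilations, so that
$$E_\tau(x,r)=\big(T_\tau(x),\,rR_\tau(x)\big),\qquad|\dot E_\tau|^2=r^2L^2 .$$
The pair $(T_\tau,R_\tau)$ is smooth in $(s,t,\tau,x)$. It equals $(\Id,1)$ if $s=t=0$, and also outside the compact set $\supp\varphi\cup\supp\psi$. For small $\delta$, therefore, $T_\tau$ and $E_\tau$ are diffeomorphisms, $L^2\in\C^\infty_c(\M)$, and
\begin{equation}\label{isometry}
|(dE_\tau)^*Y|^2=\big(1+O(\delta)\big)\,|Y|^2
\end{equation}
for all tangent vectors $Y$. Here $(dE_\tau)^*$ is the Riemannian adjoint of the differential.

\begin{definition}[{\cite{Sturm}}]
The lifted and the twisted part of the sectional curvature are
\begin{align*}
\Sec^\uparrow_\mu(\varphi,\psi)&:=\lim_{s,t\to0}\frac3{\Lambda s^2t^2}\Big[|s\varphi-t\psi|^2_{H^1(\mu)}-\int L^2d\mu\Big],\\
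\Sec^\nabla_\mu(\varphi,\psi)&:=\lim_{s,t\to0}\frac3{\Lambda s^2t^2}\Big[\int L^2d\mu-\HK^2(\mu_0,\mu_1)\Big].
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Let $\mu\in\Mea(\M)$ and $\varphi,\psi\in\C^\infty_c(\M)$ with $\Lambda>0$. Then both limits exist and are given by \eqref{lifted} and \eqref{twisted}. Consequently $\Sec_\mu(\varphi,\psi)$ exists, and
$$\Sec_\mu(\varphi,\psi)=\Sec^\uparrow_\mu(\varphi,\psi)+\Sec^\nabla_\mu(\varphi,\psi),\qquad\Sec^\nabla_\mu(\varphi,\psi)\ge0 .$$
\end{theorem}

The formulas also show the scaling laws. For $a,b>0$, each of the three curvatures is unchanged under $(\varphi,\psi)\mapsto(a\varphi,b\psi)$ and is divided by $a$ under $\mu\mapsto a\mu$.

\subsection{The lifted part and the momentum of the interpolation}

\begin{lemma}\label{local}
There is a function $f\in\C^\infty_c(\M)$, depending on $s,t$, such that with $S_\tau:=f+\frac\tau2L^2$,
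\begin{align}
L^2&=|\nabla\Phi-\nabla\Psi|^2-\tfrac13\K^\Co(\nabla\Phi,\nabla\Psi)+O(\delta^5),\label{length}\\
(dE_\tau)^*\dot E_\tau&=\nabla\hat S_\tau+st\,\hat F+O(\delta^3),\label{momentum}
\end{align}
uniformly in $\tau\in[0,1]$ and in the base point $z=(x,1)$.
\end{lemma}

\begin{proof}
Only $x\in\supp\varphi\cup\supp\psi$ matters, so uniformity follows from compactness. In normal coordinates centered at $z$, the metric at the point $p$ is
$$\g^\Co_p(Y,Y)=|Y|^2-\tfrac13\K^\Co(p,Y)+O(|p|^3|Y|^2),$$
and the Christoffel symbols are $O(|p|)$. The geodesic $\gamma_\tau:=E_\tau z$ runs from $V:=\nabla\Phi(z)$ to $V+U$, where $U:=\nabla(\Psi-\Phi)(z)$. Both $\gamma$ and $\dot\gamma$ are $O(\delta)$. The geodesic equation thus gives $\ddot\gamma=O(\delta^3)$, and hence
$$\dot\gamma_\tau=U+O(\delta^3),\qquad\gamma_\tau=V+\tau U+O(\delta^3).$$

{\it (i) The length.} Since $\int_0^1\dot\gamma\,d\tau=U$,
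$$L^2=\int_0^1\g^\Co_\gamma(\dot\gamma,\dot\gamma)\,d\tau=|U|^2+\int_0^1\Big[|\dot\gamma-U|^2-\tfrac13\K^\Co(V+\tau U,U)\Big]d\tau+O(\delta^5).$$
Now $|\dot\gamma-U|^2=O(\delta^6)$ and $\K^\Co(V+\tau U,U)=\K^\Co(V,V+U)$. This proves \eqref{length}.

{\it (ii) The momentum at $\tau=0$.} Taylor expansion in $s$ gives $dE_0=\Id+\nabla^2\Phi+O(\delta^2)$ at $z$, and the metric at $\gamma_0$ is Euclidean up to $O(\delta^2)$. Therefore
$$(dE_0)^*\dot E_0=(\Id+\nabla^2\Phi)\nabla(\Psi-\Phi)+O(\delta^3)=\nabla\hat f+\tfrac12\big(\nabla^2\Phi\,\nabla\Psi-\nabla^2\Psi\,\nabla\Phi\big)+O(\delta^3),$$
where $\hat f:=\Psi-\Phi+\frac12\langle\nabla\Phi,\nabla(\Psi-\Phi)\rangle$. By \eqref{lift}, this is indeed the lift of some $f\in\C^\infty_c(\M)$. The middle term is $\frac{st}2$ times the Lie bracket
$$[\nabla\hat\psi,\nabla\hat\varphi]=[\nabla\psi+2\psi\,r\partial_r,\ \nabla\varphi+2\varphi\,r\partial_r]=\big([\nabla\psi,\nabla\varphi],0\big)=2\hat F .$$
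The radial component vanishes because the two terms $\pm2\langle\nabla\varphi,\nabla\psi\rangle\,r\partial_r$ cancel. This proves \eqref{momentum} for $\tau=0$.

{\it (iii) The momentum at later times.} The curves $\tau\mapsto E_\tau z$ are geodesics. For every tangent vector $Y$, symmetry of the connection thus yields
$$\partial_\tau\big\langle dE_\tau Y,\dot E_\tau\big\rangle=\big\langle\nabla_Y\dot E_\tau,\dot E_\tau\big\rangle=\tfrac12\,Y\big(r^2L^2\big).$$
In other words, $(dE_\tau)^*\dot E_\tau-\nabla\hat S_\tau$ does not depend on $\tau$.
\end{proof}

\begin{proof}[Proof of \eqref{lifted}]
Integrate \eqref{length} against $\mu$, and use \eqref{lift}, \eqref{cone-curv} and $\delta^4=O(s^2t^2)$.
\end{proof}

\subsection{The twisted part}

\begin{proof}[Proof of \eqref{twisted}]
We have to show that
\begin{equation}\label{goal}
\HK^2(\mu_0,\mu_1)=\int L^2d\mu-s^2t^2\big(D+o(1)\big).
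\end{equation}

{\it (i) The change of unknown.} Relate functions $\xi$ and $v$ on $[0,1]\times\M$ by
\begin{equation}\label{change}
\hat\xi_\tau\circ E_\tau=\hat S_\tau+st\,\hat v_\tau,\qquad\text{that is,}\qquad R_\tau^2\cdot(\xi_\tau\circ T_\tau)=S_\tau+st\,v_\tau .
\end{equation}
The correspondence $\xi\leftrightarrow v$ is a bijection of the bounded Lipschitz functions, and also of the bounded smooth functions. By \eqref{exp},
\begin{equation}\label{value}
J(\xi)=\int L^2d\mu-2st\int(v_0-v_1)\,d\mu .
\end{equation}
Differentiate \eqref{change} in time and in space, at $z=(x,1)$ and at any point $(\tau,x)$ where $v$ is differentiable. Put $Y:=\nabla\hat\xi_\tau\circ E_\tau-\dot E_\tau$. Using $|\dot E_\tau|=L$ in the first line and \eqref{momentum} in the second, we obtain
\begin{align*}
\big(2\partial_\tau\hat\xi+|\nabla\hat\xi|^2\big)\circ E_\tau&=2st\,\partial_\tau v+|Y|^2,\\
(dE_\tau)^*Y&=st\,\big(\nabla\hat v_\tau-\hat F+O(\delta)\big).
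\end{align*}
Since $|\nabla\hat v_\tau-\hat F|^2=N(v_\tau)$, it follows from \eqref{isometry} and $2N^{1/2}\le N+1$ that
\begin{equation}\label{key}
R_\tau^2\cdot(\Ham\xi)_\tau\circ T_\tau=2st\,\partial_\tau v+s^2t^2\Big[\big(1+O(\delta)\big)N(v_\tau)+O(\delta)\Big].
\end{equation}
The constants in \eqref{key} do not depend on $v$.

{\it (ii) The upper bound for $\HK$.} Let $\xi$ be bounded and Lipschitz with $\Ham\xi\le0$ a.e. By \eqref{key}, there is a constant $C$, independent of $\xi$, such that
$$(1-C\delta)\,N(v_\tau)\le-\frac2{st}\,\partial_\tau v+C\delta\qquad\text{a.e.}$$
Integrate over $\tau$. For $C\delta<1$, convexity of $N$ shows that $\bar v:=\int_0^1v_\tau\,d\tau\in\Lip_b(\M)$ satisfies
$$(1-C\delta)\,N(\bar v)\le\frac2{st}\,(v_0-v_1)+C\delta\qquad\text{a.e.~on }\M .$$
The right-hand side is bounded and continuous. Lemma \ref{smoothing}(i) and \eqref{value} therefore give
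$$J(\xi)\le\int L^2d\mu-s^2t^2\big[(1-C\delta)D-C\delta\,\mu(\M)\big].$$
By Lemma \ref{duality}(ii), the same bound holds for $\HK^2(\mu_0,\mu_1)$.

{\it (iii) The lower bound for $\HK$.} Given $\eps>0$, take $\eta$ and $G$ from Lemma \ref{smoothing}(ii), and let $\xi$ correspond to
$$v_\tau:=\eta-\frac\tau2\,st\,(G+\eps).$$
With constants which now depend on $\eta$, $G$ and $\eps$ as well, $N(v_\tau)=N(\eta)+O(\delta^2)$ uniformly. The right-hand side of \eqref{key} thus equals
$$s^2t^2\big[N(\eta)-G-\eps+O(\delta)\big],$$
which is negative for small $\delta$. By Lemma \ref{duality}(i) and \eqref{value},
$$\HK^2(\mu_0,\mu_1)\ge J(\xi)\ge\int L^2d\mu-s^2t^2\big[D+\eps+\eps\,\mu(\M)\big].$$
As $\eps$ was arbitrary, \eqref{goal} follows. This completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{The Euclidean case}
Let $\M=\R^n$ and $d\mu=\rho\,dx$ with $0\le\rho\in\C^\infty_c(\R^n)$, and assume $\varphi,\psi\in\C^\infty_c(\{\rho>0\})$. Write $\|\cdot\|$ for the norm of $L^2(\mu)$. The form $\|\nabla u\|^2$ on $\C^\infty_c(\R^n)$ is closable, because $\rho$ is locally bounded below on the open set $\{\rho>0\}$. Let $-\Delta_\rho\ge0$ be the self-adjoint operator of its closure, whose form domain is $H^1(\mu)$. Put $\dv_\rho F:=\rho^{-1}\dv(\rho F)$, and let $F^\perp$ be the component of $F$ orthogonal in $L^2(\mu)$ to all gradients of functions in $H^1(\mu)$.

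\begin{theorem}\label{euclid}
The infimum $D=\frac\Lambda3\Sec^\nabla_\mu(\varphi,\psi)$ is attained in $H^1(\mu)$ at the unique point $\eta_0=-(4-\Delta_\rho)^{-1}\dv_\rho F$, and
\begin{align}
D&=\|F\|^2-|\eta_0|^2_{H^1(\mu)}=\int\Big[|F|^2-(\dv_\rho F)\,(4-\Delta_\rho)^{-1}\dv_\rho F\Big]d\mu\label{res1}\\
&=\|F^\perp\|^2+4\,\Big\|\big(-\Delta_\rho(4-\Delta_\rho)\big)^{-1/2}\dv_\rho F\Big\|^2 .\label{res2}
\end{align}
\end{theorem}

\begin{proof}
Let $h:=\dv_\rho F$, and let $\sigma$ be the spectral measure of $-\Delta_\rho$ associated with $h$. For $m>0$ and $\eta\in H^1(\mu)$,
$$\|F-\nabla\eta\|^2+m\|\eta\|^2=\|F\|^2+2\int h\eta\,d\mu+\big\|(m-\Delta_\rho)^{1/2}\eta\big\|^2 .$$
Completing the square, we see that the unique minimizer is $-(m-\Delta_\rho)^{-1}h$ and that the minimum is $\|F\|^2-\int(m+\lambda)^{-1}d\sigma(\lambda)$. The choice $m=4$ gives the first claim and \eqref{res1}.

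As $m\downarrow0$, the minimum decreases to $\inf_\eta\|F-\nabla\eta\|^2=\|F^\perp\|^2$. Hence $\sigma(\{0\})=0$ and $\|F\|^2=\|F^\perp\|^2+\int\lambda^{-1}d\sigma$. Insert this into \eqref{res1} and use $\frac1\lambda-\frac1{4+\lambda}=\frac4{\lambda(4+\lambda)}$.
\end{proof}

\begin{remark}
In \cite[Thm.~5.8(ii)]{Sturm}, formula \eqref{res2} appears without the term $\|F^\perp\|^2$. That version is correct for $n=1$, where $F$ is a derivative on $\supp\rho$. It fails in general for $n\ge2$. Indeed, let $\varphi=x_1^2/2$ and $\psi=x_1x_2$ on a ball with closure in $\{\rho>0\}$. On this ball, $F=\frac12(x_2,-x_1,0,\dots,0)$ has nonzero curl, whereas every $L^2(\mu)$-limit of gradients is curl-free there in the sense of distributions. Thus $F^\perp\ne0$.
\end{remark}

\section{Sectional curvature of $\Wass_2(\M)$}\label{sec-wass}

Now let $\M$ be complete, and let $\mu\in\Wass_2(\M)$ be any probability measure with finite second moment. Put $\exp_\mu(\nabla\varphi):=\exp(\nabla\varphi)_*\mu$.

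\begin{theorem}
For all $\varphi,\psi\in\C^\infty_c(\M)$, with $F$ as in \eqref{twisted},
\begin{multline*}
\lim_{s,t\to0}\frac3{s^2t^2}\Big[\int|s\nabla\varphi-t\nabla\psi|^2d\mu-\W_2^2\big(\exp_\mu(s\nabla\varphi),\exp_\mu(t\nabla\psi)\big)\Big]\\
=\int\K^\M(\nabla\varphi,\nabla\psi)\,d\mu+3\inf_{\eta\in\C^\infty_c(\M)}\int|F-\nabla\eta|^2d\mu .
\end{multline*}
\end{theorem}

\begin{proof}
Replace $\Co^*$ by $\M$, drop the hats, set $r=R_\tau=1$, and delete the terms $4\xi^2$ and $4\eta^2$ from $\Ham$ and $N$. Lemma \ref{duality}(i) for $\W_2$, Lemma \ref{smoothing} and Lemma \ref{local} keep their proofs.

Lemma \ref{duality}(ii) becomes the following standard form of Kantorovich duality, see \cite[Thm.~5.10 and Ch.~22]{Villani}. One has $\W_2^2(\mu_0,\mu_1)=\sup J(\xi)$ over the Hopf-Lax functions $\xi_\tau(y)=\inf_x\big[u(x)+\dist^2(x,y)/2\tau\big]$ with $\xi_0=u\in\Lip_b(\M)$. These functions are bounded, Lipschitz, and satisfy $2\partial_\tau\xi+|\nabla\xi|^2=0$ a.e.

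The proof of \eqref{goal} now applies word for word, and the claim follows from \eqref{goal} and \eqref{length}.
\end{proof}

\begin{remark}
Since $F+\nabla^2\psi\,\nabla\varphi=\frac12\nabla\langle\nabla\varphi,\nabla\psi\rangle$, the field $F$ may be replaced here by $\nabla^2\psi\,\nabla\varphi$, which is the form used in \cite[Sect.~3]{Sturm}. For the uniform measure on the circle, with $\varphi=\cos kx$ and $\psi=\sin kx$, the field $F=-k^3/2$ is constant. Dividing by the Gram determinant $k^4/4$ gives the curvature $3k^2$ found in \cite{GRS}.
\end{remark}

\begin{thebibliography}{CPSV18}

\bibitem[BBI01]{BBI}
D.~Burago, Yu.~Burago, and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics, vol.~33, American Mathematical Society, 2001.

\bibitem[BGL01]{BGL}
S.~G. Bobkov, I.~Gentil, and M.~Ledoux, \emph{Hypercontractivity of Hamilton-Jacobi equations}, J. Math. Pures Appl. \textbf{80} (2001), 669--696.

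\bibitem[Con01]{Constantin}
P.~Constantin, \emph{An Eulerian-Lagrangian approach for incompressible fluids: local theory}, J. Amer. Math. Soc. \textbf{14} (2001), 263--278.

\bibitem[CPSV18]{CPSV}
L.~Chizat, G.~Peyr\'e, B.~Schmitzer, and F.-X. Vialard, \emph{Unbalanced optimal transport: dynamic and Kantorovich formulations}, J. Funct. Anal. \textbf{274} (2018), 3090--3123.

\bibitem[FM07]{FM}
A.~Fathi and E.~Maderna, \emph{Weak KAM theorem on non compact manifolds}, NoDEA Nonlinear Differential Equations Appl. \textbf{14} (2007), 1--27.

\bibitem[Gig12]{Gigli}
N.~Gigli, \emph{Second order analysis on $(\mathscr P_2(M),W_2)$}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1018.

\bibitem[GRS26]{GRS}
A.~M. de S\'a Gomes, C.~S. Rodrigues, and L.~A.~B. San Martin, \emph{The Wasserstein space of the circle is not flat}, arXiv:2610.00625 (2026).

\bibitem[GV18]{GV}
T.~Gallou\"et and F.-X. Vialard, \emph{The Camassa-Holm equation as an incompressible Euler equation: a geometric point of view}, J. Differential Equations \textbf{264} (2018), 4199--4234.

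\bibitem[KMV16]{KMV}
S.~Kondratyev, L.~Monsaingeon, and D.~Vorotnikov, \emph{A new optimal transport distance on the space of finite Radon measures}, Adv. Differential Equations \textbf{21} (2016), 1117--1164.

\bibitem[Kuw10]{Kuwada}
K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. \textbf{258} (2010), 3758--3774.

\bibitem[LMS18]{LMS}
M.~Liero, A.~Mielke, and G.~Savar\'e, \emph{Optimal entropy-transport problems and a new Hellinger-Kantorovich distance between positive measures}, Invent. Math. \textbf{211} (2018), 969--1117.

\bibitem[Lot08]{Lott}
J.~Lott, \emph{Some geometric calculations on Wasserstein space}, Comm. Math. Phys. \textbf{277} (2008), 423--437.

\bibitem[O'N83]{ONeill}
B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem[Ott01]{Otto}
F.~Otto, \emph{The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations \textbf{26} (2001), 101--174.

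\bibitem[OV00]{OV}
F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000), 361--400.

\bibitem[Stu26]{Sturm}
K.-T. Sturm, \emph{Sectional curvature for Kantorovich-Wasserstein and Hellinger-Kantorovich geometries}, arXiv:2606.14318 (2026).

\bibitem[Vil09]{Villani}
C.~Villani, \emph{Optimal transport: old and new}, Grundlehren der mathematischen Wissenschaften, vol.~338, Springer, 2009.

\end{thebibliography}

\end{document}
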